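\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{main}{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

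\begin{document}

\title[Shrinkers of area-preserving curvature flows]{Shrinkers of area-preserving curvature flows:\\ Classification for all powers and global saddle-point property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the area-preserving flow of closed, locally convex plane curves by an arbitrary real power $\alpha$ of the curvature. Our first main result classifies its self-similar solutions. Apart from circles, there is exactly one for each rational number in an interval $(q_\alpha,1)$, where $q_\alpha=\frac12$ if and only if $0\le\alpha\le1$. The case $\alpha=1$ is a theorem of Cernomazov. For $\alpha>1$, the rationals in $(\frac12,q_\alpha]$ belong to unique shrinkers with flat sides. Our second main result concerns $\alpha>0$ and all convex curves with the rotational symmetry of a given shrinker. Those of zero area contract to a point and converge to the shrinker after rescaling, while those of positive area converge to a multiply covered circle.
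\end{abstract}

\tableofcontents

\section{Introduction}

Let $X:\bbS^1\times[0,T)\to\bbR^2$ be a smooth family of closed immersed curves. We write $\sfN$ for the unit tangent rotated by $+\frac\pi2$, $k$ for the corresponding curvature, $\len$ for the length, and $\vol=-\frac12\int X\cdot\sfN\dd s$ for the algebraic area. A smooth closed curve is called \emph{convex} if $k>0$. It may intersect itself and may have any tangent turning index $m\in\bbN$. For $\alpha\in\bbR$ put
\[
\Phi(k)\coloneqq\frac{k^\alpha-1}{\alpha}\quad\text{if }\alpha\neq0,\qquad \Phi(k)\coloneqq\log k\quad\text{if }\alpha=0.
\]
We study the \emph{area-preserving flow with exponent $\alpha$},
\begin{equation}\label{APF}
\dot X=\bigl(\Phi(k)-\bar\Phi\bigr)\sfN,\qquad\bar\Phi\coloneqq\frac1{\len}\int\Phi(k)\dd s.\tag{\textsc{apf}}
\end{equation}
It keeps $\vol$ fixed and does not increase $\len$. For $\alpha=1$ it is the area-preserving curve-shortening flow of Gage \cite{Gag86}. For $\alpha>0$, embedded convex curves converge to circles \cite{TW15}. Immersed curves may develop singularities, see \cite{WK14,STW20,Miu24,YW26}.

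\subsection{Homothetic evolutions}
We fix some terminology first.

\begin{defi}[self-similarity and symmetry]
A curve $x$ is \emph{self-similar} if, up to reparametrization, its evolution consists of its images under a $\mathrm C^1$ family of similarities. It is a \emph{shrinker} if these are homotheties with a fixed center and non-increasing scale. For coprime $m,n\in\bbN$, the curve is \emph{$(m,n)$-symmetric} if it has turning index $m$ and shifting the arc length by $\len/n$ has the effect of a rotation.
\end{defi}

The closed shrinkers of curve-shortening flow were classified in \cite{AL86,EW87}. Andrews \cite{And03} extended the classification to the unconstrained flows by powers of curvature. In the area-preserving setting we know of a classification for one exponent only.

\begin{theo}[shrinkers for $\alpha=1$; \cite{Cer25}]\label{cer}
Let $\alpha=1$. Modulo similarities and multiple covers, the non-circular closed shrinkers are in bijection with the fractions $\frac mn\in(\frac12,1)$ in lowest terms. The shrinker belonging to $\frac mn$ is convex and $(m,n)$-symmetric.
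\end{theo}

The same paper states a saddle-point property: small outer parallel curves of such a shrinker converge to a circle, and small inner parallel curves become singular. It is derived from results of \cite{WK14} on curves of \emph{Abresch--Langer type}, which have reflection symmetries and monotone curvature between the symmetry axes. For general $\alpha>0$, convergence to a circle is proved in \cite{STW20} for $(m,n)$-symmetric curves with $\frac mn<\frac12$, and for curves of Abresch--Langer type with positive support function. For zero area and $\alpha=1$ the flow becomes singular in finite time \cite{Miu24}. We are not aware of any result showing that a zero-area curve other than a shrinker approaches a shrinker.

\subsection{Results}
Our first result extends Theorem \ref{cer} to every real exponent and to every self-similar motion.

\begin{main}[classification for all exponents]\label{mainA}
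For each $\alpha\in\bbR$ there is a number $q_\alpha\in[\frac12,1)$, equal to $\frac12$ if and only if $0\le\alpha\le1$, with the following properties.
\begin{enumerate}
\item Modulo similarities and multiple covers, the convex self-similar curves of \eqref{APF} are the circle and exactly one $(m,n)$-symmetric curve $x_{\alpha,m/n}$ for each coprime pair with
\[
q_\alpha<\frac mn<1.
\]
Every $x_{\alpha,m/n}$ is a shrinker of zero area.
\item Let $\alpha>1$ and $\frac12<\frac mn\le q_\alpha$. Modulo similarities, there is exactly one non-circular $(m,n)$-symmetric shrinker $x_{\alpha,m/n}$ of class $\mathrm C^2$ with non-negative curvature. Its curvature vanishes precisely on $n$ segments, which reduce to points if and only if $\frac mn=q_\alpha$.
\end{enumerate}
\end{main}

The threshold is given by the integrals \eqref{qalpha}. For instance, $q_{-1}=\sqrt{2/3}$, and $q_\alpha>\frac{\alpha}{1+\alpha}$ for $\alpha>1$.

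\begin{rem}[the convexity assumption]
For $\alpha>0$ the flow makes sense for non-convex curves if $k^\alpha$ is read as $v\coloneqq|k|^{\alpha-1}k$. On a shrinker centered at the origin, $v$ is an affine function of $x\cdot\sfN$, so $|\partial_sv|\le C|v|^{1/\alpha}$. If $\alpha\le1$, a zero of $v$ therefore forces a straight line. Thus convexity is automatic for closed shrinkers when $0<\alpha\le1$, and Main Result \ref{mainA} contains Theorem \ref{cer}. It is not automatic in general: the lemniscate of Bernoulli satisfies $k^3=-27\,x\cdot\sfN$ and $\int k^3\dd s=0$, so it is a shrinker for $\alpha=3$. We do not classify the non-convex shrinkers for $\alpha>1$.
\end{rem}

For $\alpha>0$ we now have one shrinker for every fraction in $(\frac12,1)$. The second result shows that it attracts all zero-area convex curves in its symmetry class.

\begin{main}[global saddle-point property]\label{mainB}
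Let $\alpha>0$ and $\frac12<\frac mn<1$. Let $X$ be the maximal solution of \eqref{APF}, defined on $[0,T)$, that starts from any $(m,n)$-symmetric convex curve centered at the origin.
\begin{enumerate}
\item If $\vol>0$, then $T=\infty$ and $X$ converges smoothly to an $m$-fold circle.
\item If $\vol=0$, then $T<\infty$ and $X$ contracts to the origin. Both $\len$ and $1/\max k$ are comparable to $(T-t)^{1/(1+\alpha)}$. As $t\nearrow T$, the curves $X/\len$ converge to a curve similar to $x_{\alpha,m/n}$. The convergence is uniform for the support functions, and it is smooth if $\frac mn>q_\alpha$.
\item If $\vol<0$, then $T<\infty$ and the curvature blows up, while $\len$ stays away from zero.
\end{enumerate}
\end{main}

No reflection symmetry, monotonicity or closeness to the shrinker is assumed. The singularity in (iii) is known to occur \cite{STW20}, and for $\alpha\le1$ its type and profile are determined in \cite{YW26}. We add nothing to this and include (iii) for completeness. The parallel curves of a convex shrinker at signed distance $\varepsilon$ have area $\varepsilon\len+\pi m\varepsilon^2$, so for small $|\varepsilon|$ they fall under (i) or (iii) according to the sign of $\varepsilon$. We make no claim about the dynamics for $\alpha\le0$.

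As in \cite{AL86,And03,Cha17,Cer25}, the classification reduces to the study of a period map. The proof in \cite{Cer25} rests on monotonicity of the period in the energy at a fixed value of the non-local term. For small $\alpha$ this monotonicity is reversed even when that term is absent \cite{And03}. We instead show that the zero-area solutions form a single arc (Section \ref{sec:prelim}), and that the period has no critical point along it (Section \ref{sec:mon}). The tool for the second step is a classical count of sign changes, applied to a Jacobi field. Sections \ref{sec:range} and \ref{sec:closing} complete the proof of Main Result \ref{mainA}. In Section \ref{sec:flow} we prove Main Result \ref{mainB}, using a version of the entropy of \cite{GH86,And98} and a reflection argument in the style of \cite{CM89}.

\section{Preliminaries}\label{sec:prelim}

We parametrize a convex curve $x$ by the angle $\theta\in\bbR/2\pi m\bbZ$ of its outer normal $\sfe=(\cos\theta,\sin\theta)$, and primes denote $\theta$-derivatives. Let $h=x\cdot\sfe$ be the support function, $\kappa$ the curvature and $\rho=1/\kappa$. Then
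\[
x=h\sfe+h'\sfe',\qquad\rho=h''+h,\qquad\mathrm ds=\rho\dd\theta,\qquad2\vol=\int h\rho\dd\theta=\int(h^2-h'^2)\dd\theta,
\]
and \eqref{APF} reads $\dot h=\bar\Phi-\Phi(\kappa)$. Put
\[
w\coloneqq1+\alpha h,\qquad g(h)\coloneqq\frac1{\Phi^{-1}(h)}=\begin{cases}w^{-1/\alpha},&\alpha\ne0,\\ \mathrm e^{-h},&\alpha=0.\end{cases}
\]
The function $g$ is defined for $w>0$ and satisfies $\mathrm dg/\mathrm dh=-g/w$.

\begin{theo}[characterization of self-similar curves]\label{char}
A non-circular convex curve is self-similar if and only if, after a translation and a scaling,
\begin{equation}\label{ode}
h''+h=\nu g(h)\quad\text{for some }\nu>0,\qquad\text{and}\qquad\vol=0.
\end{equation}
Every such curve is a shrinker.
\end{theo}

\begin{proof}
Let $u=\Phi(\kappa)-\bar\Phi$. Self-similarity gives $u=\delta h+\omega h'+c\cdot\sfe$ with constants $\delta,\omega\in\bbR$ and $c\in\bbR^2$. Hence $u''+u=\delta\rho+\omega\rho'$. Multiplying by $u'$ and integrating gives $\omega\int\rho'u'\dd\theta=0$. Since $\rho$ decreases and $u$ increases with $\kappa$, and $\kappa$ is not constant, we get $\omega=0$. Define $\nu$ by $\Phi(1/\nu)=\bar\Phi$. As $\int u\dd s=0$,
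\[
\delta\len=\int u\dd\theta=\int u\,(\kappa-1/\nu)\dd s>0.
\]
After a translation we thus have $c=0$. Then $\vol=0$, and $\Phi(\nu\kappa)=\nu^\alpha u$ is a positive multiple of $h$. A scaling makes this multiple equal to $1$, which is \eqref{ode}.

Conversely, \eqref{ode} gives $\Phi(\kappa)-\bar\Phi=\nu^{-\alpha}h$. So $\psi(t)x$ is a solution if $\psi^\alpha\dot\psi=-\nu^{-\alpha}$.
\end{proof}

\subsection{Profiles}
The building block of a shrinker is the arc from a minimum of the curvature to the next maximum.

\begin{defi}[profiles]
A \emph{profile} of \emph{semi-period} $\Theta$ is a function $h\in\mathrm C^1[0,\Theta]$ that solves $h''+h=\rho\coloneqq\nu g(h)$ on $(0,\Theta]$ for some $\nu>0$, satisfies
\[
h'>0\ \text{ on }(0,\Theta),\qquad h'(\Theta)=0,\qquad\int_0^\Theta(h^2-h'^2)\dd\theta=0,
\]
and is of one of two kinds. It is \emph{regular} if $w(0)>0$ and $h'(0)=0$. It is \emph{flat} if $\alpha>1$ and $w(0)=0$.
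\end{defi}

We write $h_-,w_-$ for the values at $0$, and $h_+,w_+$ for the values at $\Theta$. We put $a\coloneqq h'(0)$ and define the measure $\mathrm ds\coloneqq\rho\dd\theta+a\delta_0$. The atom represents half of a straight side. After integration by parts, the integral condition becomes
\begin{equation}\label{zero}
\int h\dd s=0.
\end{equation}
Every profile has a first integral
\begin{equation}\label{fi}
h^2+h'^2=2U(h),\qquad\frac{\mathrm dU}{\mathrm dh}=\nu g(h),
\end{equation}
where $U$ is strictly increasing and strictly concave. We normalize it by setting
\[
D\coloneqq h_+-h_-,\qquad y\coloneqq\frac{h-h_-}D,\qquad\beta\coloneqq\frac{h_++h_-}{D},\qquad\Gamma(y)\coloneqq\frac{2U(h)-h_-^2}{h_+^2-h_-^2}.
\]
By \eqref{fi} we have $h_+^2>h_-^2$, and by \eqref{zero} we have $h_-<0$. So $0<\beta<1$. Moreover,
\begin{equation}\label{normal}
h=D\Bigl(y-\frac{1-\beta}2\Bigr),\qquad y'^2=P\coloneqq y(1-y)+\beta\bigl(\Gamma(y)-y\bigr).
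\end{equation}

The function $\Gamma$ depends on one parameter only. Let $G(h)=\int_0^hg$. For a regular profile let $r\coloneqq\rho(0)/\rho(\Theta)\in(1,\infty)$ and $Z\coloneqq\Phi(r)$. Then $Z=D/w_-$ and $g(h)=g(h_-)g(Zy)$. For a flat profile let $j\coloneqq a^2/(h_+^2-h_-^2)\in[0,1)$. In the two cases, $\Gamma$ equals
\begin{equation}\label{Gammas}
\Gamma_r(y)\coloneqq\frac{G(Zy)}{G(Z)}\qquad\text{and}\qquad\Gamma^j(y)\coloneqq j+(1-j)\,y^{1-1/\alpha},
\end{equation}
respectively.

\subsection{$\Theta$ as a function of one parameter}
Let $\Gamma$ be any continuous, increasing, strictly concave function on $[0,1]$ with $\Gamma(0)\ge0$ and $\Gamma(1)=1$. Let $Y$ be its inverse, extended by $0$ to $[0,\Gamma(0)]$, so that $Y(z)\le z$. In the variable $z\in[0,1]$, and for $0<\beta\le1$,
\begin{equation}\label{dom}
P=Y(1-Y)+\beta(z-Y)=(1-\beta)Y(1-Y)+\beta(z-Y^2)\ge\beta z(1-z).
\end{equation}
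For a profile, $\mathrm ds$ corresponds to $\frac12\beta D\,P^{-1/2}\dd z$, with the atom spread over $[0,\Gamma(0)]$. So \eqref{zero} says that
\[
M(\Gamma,\beta)\coloneqq2\,\mathbb E[Y]-1+\beta
\]
vanishes, where $\mathbb E$ is the mean with respect to $P^{-1/2}\dd z$ on $[0,1]$.

\begin{lemma}[the zero-area condition]\label{beta}
We have $\partial_\beta M>0$, and $M(\Gamma,\cdot)$ has exactly one zero $\beta[\Gamma]\in(0,1)$.
\end{lemma}

\begin{proof}
Differentiation gives
\[
\partial_\beta M=1-\mathbb E\Bigl[Y\,\frac{z-Y}P\Bigr]+\mathbb E[Y]\,\mathbb E\Bigl[\frac{z-Y}P\Bigr].
\]
This is positive because $Y(z-Y)/P\le(z-Y)/(1-Y)<1$ for $z<1$. Clearly $M(\Gamma,1)>0$.

As $\beta\searrow0$, the integrals $\int YP^{-1/2}\dd z$ and $\int P^{-1/2}\dd z$ increase, and the first stays bounded by $\int(1-z)^{-1/2}\dd z$. If the second diverges, then $\mathbb E[Y]\to0$. Otherwise $\mathbb E[Y]$ tends to the mean of $y$ with respect to $(y(1-y))^{-1/2}\dd\Gamma(y)$, which is less than $\frac12$ by strict concavity. In both cases $M<0$ for small $\beta$.
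\end{proof}

With $\beta=\beta[\Gamma]$ in \eqref{normal}, define $\Theta[\Gamma]\coloneqq\int_0^1P^{-1/2}\dd y$. Since $y(1-y)<P<1-y^2$ on $(0,1)$,
\begin{equation}\label{bounds}
\frac\pi2<\Theta[\Gamma]<\pi.
\end{equation}

\begin{prop}[parametrization of profiles]\label{param}
For each $r\in(1,\infty)$ there is exactly one regular profile, and its semi-period is $\Theta[\Gamma_r]$. If $\alpha>1$, then for each $j\in[0,1)$ there is exactly one flat profile, and its semi-period is $\Theta[\Gamma^j]$. The quantities $h_\pm,\nu,a,\Theta$ are smooth functions of $r\in(1,\infty)$ and of $j\in(0,1)$.
\end{prop}

\begin{proof}
The parameter determines $\Gamma$ by \eqref{Gammas}, and then $\beta$ by Lemma \ref{beta}. We have $h_-=-D(1-\beta)/2$. In the regular case, $Z=D/w_-$ is equivalent to
\[
D=\frac{Z}{1+\alpha Z(1-\beta)/2},
\]
and the denominator is positive because $1+\alpha Z>0$. In the flat case, $w_-=0$ is equivalent to $D=2/(\alpha(1-\beta))$. Now \eqref{normal} determines $h$. Conversely, the function defined by these formulas satisfies \eqref{fi} for some $\nu>0$, as well as \eqref{zero}, so it is a profile.

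In the regular case, $P/(y(1-y))$ is positive and smooth in $(y,r,\beta)$. In the flat case, $P/(1-y)$ is bounded, at least $\beta j$, and polynomial in $(j,\beta)$. So the integrals defining $M$ and $\Theta$ are smooth in the parameters, and the implicit function theorem applies.
\end{proof}

\section{Main results}

\subsection{Monotonicity of $\Theta$}\label{sec:mon}
The following theorem is the core of the classification.

\begin{theo}[no critical semi-periods]\label{mono}
The derivatives of $r\mapsto\Theta[\Gamma_r]$ on $(1,\infty)$ and, for $\alpha>1$, of $j\mapsto\Theta[\Gamma^j]$ on $(0,1)$ vanish nowhere.
\end{theo}

\begin{nota}[test functions]
Fix a profile and let $\cL\coloneqq\partial_\theta^2+1+\rho/w$ be the linearization of its equation. If $f$ is a function of $h$, then by \eqref{fi}
\[
\cL f=\frac\rho w\,\cF
\]
for another function $\cF$ of $h$. We use three choices,
\[
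f_0\coloneqq1,\qquad f_1\coloneqq U(0)-U(h),\qquad f_2\coloneqq1-w^\gamma\quad\Bigl(\alpha>1,\ \gamma\coloneqq\frac{\alpha-1}{2\alpha}\Bigr),
\]
with corresponding functions $\cF_0,\cF_1,\cF_2$. For a regular profile, $f_i$ is called \emph{admissible} if $\cF_i$ is concave on $[h_-,h_+]$. For a flat profile, it is called admissible if $(\cF_i-f_i(h_-))/w$ is non-increasing on $(h_-,h_+]$.
\end{nota}

Both $f_1$ and $f_2$ are strictly convex in $h$ and vanish at $h=0$. By \eqref{zero} and Jensen's inequality,
\begin{equation}\label{jensen}
\int f_i\dd s>0,\qquad i=0,1,2.
\end{equation}

\begin{lemma}[a criterion for non-degeneracy]\label{crit}
Consider a regular profile, or a flat one with $j>0$. If it has an admissible test function $f$, then the derivative of $\Theta$ does not vanish at this profile.
\end{lemma}

\begin{proof}
Suppose that it vanishes. Let $\varphi$ be the derivative of $h$ with respect to $r$ or $j$ at fixed $\theta$, and let $c$ be that of $\log\nu$. Then
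\[
\cL\varphi=c\rho,\qquad\varphi'(\Theta)=0.
\]
In the regular case, $\varphi'(0)=0$. In the flat case, $h$ is the inverse of $h\mapsto\int_{-1/\alpha}^h(2U-h^2)^{-1/2}$, and near the lower limit the integrand is bounded and smooth in $j$. Hence $\varphi=O(\theta)$, and $\varphi'$ extends continuously to $\theta=0$. In both cases $\varphi\not\equiv0$, because $r$ is a function of $h_-,h_+$ and $j$ is a function of $a,h_+$.

Differentiating $\int(h^2-h'^2)\dd\theta=0$ gives
\begin{equation}\label{orth}
\int\varphi\rho\dd\theta=0.
\end{equation}
Since $\cL h'=0$, the Wronskian $W\coloneqq h'^2(\varphi/h')'$ satisfies $W'=c\rho h'$. If $c\ne0$, we divide $\varphi$ by $c$. So we may assume that either $c=0$ and $W$ is constant, or $c=1$ and $W$ is strictly increasing.

\emph{Regular profiles.} Integrating \eqref{orth} by parts twice gives $\int h(\varphi''+\varphi)\dd\theta=0$. Now $\varphi''+\varphi=c\rho-\varphi\rho/w$ and $\int h\rho\dd\theta=0$. Using also $1=w-\alpha h$ and \eqref{orth}, we find
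\[
\int h\,\varphi\,\frac\rho w\dd\theta=0=\int\varphi\,\frac\rho w\dd\theta.
\]
As $h$ is strictly increasing, $\varphi$ changes sign at least twice. This excludes $c=0$, for which $\varphi/h'$ is monotone. Thus $\varphi/h'$ first decreases and then increases, and $\varphi$ is negative on an interval $(\theta_1,\theta_2)\Subset(0,\Theta)$ and non-negative outside of it. Let $\ell$ be the affine function of $h$ that agrees with $\cF$ at $h(\theta_1)$ and $h(\theta_2)$. By concavity, $\varphi\,(\cF-\ell)\le0$. Therefore
\[
\int f\dd s=\int f\,\cL\varphi\dd\theta=\int\varphi\,\cL f\dd\theta=\int\varphi\,\frac\rho w\,(\cF-\ell)\dd\theta\le0,
\]
which contradicts \eqref{jensen}.

\emph{Flat profiles.} Here $\varphi/h'=\int_0^\theta W/h'^2$, and $\varphi$ changes sign by \eqref{orth}. So $c=1$, and $\varphi$ is negative on some interval $(0,\theta_1)$ and positive on $(\theta_1,\Theta)$. Integrating \eqref{orth} by parts now gives $\int h(\varphi''+\varphi)\dd\theta=\varphi'(0)/\alpha$. Inserting $\int h\rho\dd\theta=a/\alpha$ and $\alpha h=w-1$, and using \eqref{orth} again, we obtain
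\[
\varphi'(0)=a+\int\varphi\,\frac\rho w\dd\theta.
\]
For each of our test functions, $\varphi\,\cL f$ is integrable and $\varphi f'\to0$ as $\theta\searrow0$. Green's formula therefore gives $\int f\rho\dd\theta=\int\varphi\,\cL f\dd\theta-f(h_-)\varphi'(0)$, that is,
\[
\int f\dd s=\int\varphi\rho\,\frac{\cF-f(h_-)}w\dd\theta.
\]
By \eqref{orth} we may subtract from the quotient its value at $\theta_1$. The integrand then becomes non-positive, which again contradicts \eqref{jensen}.
\end{proof}

It remains to find an admissible test function for every profile. For $\alpha>0$ we write
\[
p\coloneqq1/\alpha,\qquad\mu\coloneqq\alpha\nu,\qquad\xi\coloneqq1/w,\qquad\text{so that}\qquad w''+w-1=\mu w^{-p}.
\]
For $\alpha>1$ we have $\gamma=\frac{1-p}2$. We then put $\sigma\coloneqq1-\gamma=\gamma+p$ and write the first integral as
\begin{equation}\label{wfi}
w'^2=2w-w^2+\frac{\mu w^{2\gamma}-b}\gamma.
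\end{equation}
For flat profiles $b\le0$. For regular profiles $0<w_-<1$, and so $b>\mu w_-^{1-p}>0$.

\begin{lemma}[formulas for the test functions]\label{formulas}
We have
\begin{equation}\label{F01}
\partial_h^2\cF_0=\frac{1+\alpha}{\rho w},\qquad-\partial_h^2\cF_1=3+(2-\alpha)\frac\rho w-(1+\alpha)\frac{f_1}{\rho w}.
\end{equation}
For $\alpha>0$, the second expression equals
\[
T_1\coloneqq3+(2p-1)\mu\,\xi^{1+p}-(1+p)\int_1^\xi\tau^{-p}\dd\tau.
\]
For $\alpha>1$,
\begin{equation}\label{F2}
\nu(\cF_2-1)=H(w)-\sigma b\,w^{-\gamma},\qquad H(w)\coloneqq w^{1+p}+\gamma p\,w^\sigma-\sigma(1+\gamma)w^{1+\sigma},
\end{equation}
and $-\nu\,\partial_w^2\cF_2=\sigma\gamma p\,w^{-\gamma}\,T_2$, where
\[
T_2\coloneqq\frac{2+\sigma^2}p+\gamma\xi+\frac{1+\gamma}p\,b\,\xi^2-2\int_1^\xi\tau^{\gamma-1}\dd\tau.
\]
\end{lemma}

\begin{proof}
Substituting $h'^2=2U-h^2$ and $h''=\rho-h$ gives
\begin{equation}\label{F1}
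\cF_0=1+\frac w\rho,\qquad\cF_1=2U-h^2+wh-w\rho+f_1+f_1\frac w\rho.
\end{equation}
Now \eqref{F01} follows from the rules
\[
\partial_hU=-\partial_hf_1=\rho,\qquad\partial_h\rho=-\frac\rho w,\qquad\partial_h(w\rho)=(\alpha-1)\rho,\qquad\partial_h\frac w\rho=\frac{1+\alpha}\rho.
\]
For $\alpha>0$ we have $f_1/(\rho w)=p\int_1^\xi\tau^{-p}\dd\tau$, which gives $T_1$. Finally, in the computation of $\cL w^\gamma$ from \eqref{wfi} the terms containing $\mu$ cancel, and
\[
\cL w^\gamma=\sigma b\,w^{\gamma-2}-\gamma p\,w^{\gamma-1}+\sigma(1+\gamma)w^\gamma.
\]
This gives \eqref{F2}. To obtain $T_2$, differentiate twice and use $1+p=2\sigma$ and $\sigma(1+\gamma)(1+\sigma)=2p+\gamma(2+\sigma^2)$.
\end{proof}

For $\frac12<\alpha<\frac53$ these expressions need not have a sign for arbitrary solutions of the differential equation. The zero-area condition supplies what is missing.

\begin{lemma}[lower bounds for $\mu$]\label{mu}
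\leavevmode
\begin{enumerate}
\item If $p\ge1$ and $w_-\le\frac12$, then $\mu\ge\frac1{12}$.
\item If $\frac35\le p<1$ and $0<w_-\le\frac14$, then $\mu\ge\frac1{10}$.
\item If $\frac35\le p<1$ and $w_-^{1-p}\le\frac3{16}$, then $\mu>\frac25$. This includes all flat profiles with $p\ge\frac35$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u\coloneqq w-1=\alpha h$ and $u_\pm\coloneqq w_\pm-1$, and let $\mean\cdot$ be the mean over $\theta\in[0,\Theta]$.

In (i) and (ii) the profile is regular, so
\[
\mean{u^2}=\mean{u'^2},\qquad\mean{uw^{-p}}=0,\qquad\mean u=\mu\mean{w^{-p}}=\mu\mean{w^{1-p}}>0.
\]
By \eqref{normal} we have $u'^2\ge(u-u_-)(u_+-u)$ and $u_++u_->0$. Taking means gives $\mean{u^2}\ge\frac12u_+|u_-|$. The quotient $(1-w^{-p})/(w-1)$ is decreasing, and $w_+\ge2-w_-$. Hence
\[
\mean u=\mean{u(1-w^{-p})}\ge\frac{1-w_+^{-p}}{u_+}\mean{u^2}\ge\frac{1-w_-}2\bigl(1-(2-w_-)^{-p}\bigr).
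\]
In case (i), $\mean{w^{-p}}=\mean{w^{1-p}}\le\mean{w^{-p}}^{1-1/p}$ implies $\mean{w^{-p}}\le1$. So $\mu\ge\mean u\ge\frac1{12}$. In case (ii), $(\frac47)^{3/5}<\frac{18}{25}$ gives $\mean u\ge\frac{21}{200}$. Also $\mean{w^{1-p}}\le1+\frac25\mean u$ by concavity, so $\mu\ge\frac{105}{1042}$.

For (iii), suppose that $\mu\le\frac25$. Put $\eta\coloneqq w^p$ and
\[
\Psi\coloneqq\frac{pw^{2p-1}}{1+\eta}\,w'^2+\frac{u(\eta-1)}2.
\]
The differential equation gives
\[
\frac{2(\Psi-\mu)}{\eta(1+\eta)}=-\Bigl(\frac{2w'}{1+\eta}\Bigr)'-uw^{-p}.
\]
By \eqref{zero}, the integral of the right-hand side is $(2-1/\mu)\,w'(0)\le0$. We reach a contradiction by showing that $\Psi>\mu$ on $(0,\Theta)$. We have
\[
w'^2\ge u_-^2-u^2+\frac{2\mu}{1-p}\bigl(w^{1-p}-w_-^{1-p}\bigr)
\]
and $\frac{2p}{1-p}\ge3$. Therefore
\begin{equation}\label{Psi}
\Psi\ge\frac{pw^{2p-1}}{1+\eta}(u_-^2-u^2)+\frac{u(\eta-1)}2+3\mu\,\frac{\eta-\frac3{16}w^{2p-1}}{1+\eta}.
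\end{equation}

Let $w\le1$. The first term in \eqref{Psi} is non-negative. Moreover $w\le\eta$ and $w^{2p-1}\le\eta^{1/3}\le\frac49+\frac34\eta$. Thus
\[
(1+\eta)(\Psi-\mu)\ge\tfrac12(1-\eta)^2(1+\eta)+\mu\bigl(\tfrac{101}{64}\eta-\tfrac54\bigr).
\]
The right-hand side is affine in $\mu$ and non-negative at $\mu=0$. At $\mu=\frac25$ it equals $\eta\bigl(\frac{21}{160}-\frac12\eta(1-\eta)\bigr)>0$. So $\Psi>\mu$.

Let $1\le w\le\frac73$. The last term in \eqref{Psi} is at least $\frac{39}{32}\mu$. Since $w_-\le(\frac3{16})^{5/2}<\frac1{50}$, we have $u^2\le\frac{16}9\le2u_-^2$, that is, $u_-^2-u^2\ge-\frac12u^2$. Also $pw^{2p-1}u\le w^{2p}-w^{2p-1}\le\eta^2-1$. So the first two terms have a non-negative sum, and again $\Psi>\mu$.

Finally, if $w\ge\frac73$, the definition of $\Psi$ gives $\Psi\ge\frac23\bigl((\frac73)^{3/5}-1\bigr)>\frac25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
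We exhibit an admissible test function and apply Lemma \ref{crit}. We use three tangent-line inequalities, valid for all $\tau>0$:
\begin{equation}\label{tangent}
\log\tau\le3+\mathrm e^{-4}\tau,\qquad4(\tau^{1/4}-1)\le3+\tfrac{27}{343}\tau,\qquad10(\tau^{1/10}-1)\le\tfrac72+(\tfrac23)^9\tau.
\end{equation}
Note that $T_1>0$ if $\xi\le1$ and $p\ge\frac12$, and that $T_2>0$ if $\xi\le1$ and $b\ge0$. So in Cases 3--5 only $\xi\ge1$ needs to be checked. For such $\xi$, the integral $\int_1^\xi\tau^{\gamma-1}\dd\tau$ is increasing and convex in $\gamma$.

\emph{Case 1: $\alpha\le-1$.} By \eqref{F01}, $f_0$ is admissible.

\emph{Case 2: $-1\le\alpha\le\frac12$.} Here $f_1=(w\rho-\nu)/(1-\alpha)$, so $-\partial_h^2\cF_1\ge3-\frac{1+\alpha}{1-\alpha}\ge0$. Thus $f_1$ is admissible.

\emph{Case 3: $\frac12<\alpha\le1$.} Here $1\le p<2$, and $T_1\ge3+\mu\xi^{1+p}-\log\xi^{1+p}$. If $w_->\frac12$, then $\xi^{1+p}<8$ and $T_1>0$. Otherwise $\mu\ge\frac1{12}>\mathrm e^{-4}$ by Lemma \ref{mu}, and $T_1\ge0$ by \eqref{tangent}. Thus $f_1$ is admissible.

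\emph{Case 4: $1<\alpha<\frac53$.} Here $\frac35<p<1$ and $0<\gamma<\frac15$. Assume first that $\mu\ge\frac25$. With $\epsilon=\frac{1-p}{1+p}<\frac14$ and $\tau=\xi^{1+p}$,
\[
T_1\ge3+\tfrac2{25}\tau-\frac{\tau^\epsilon-1}\epsilon\ge3+\tfrac2{25}\tau-4(\tau^{1/4}-1)\ge0
\]
by \eqref{tangent}. So $\cF_1$ is concave. For a flat profile, \eqref{F1} also gives $\cF_1(h_-)-f_1(h_-)=a^2\ge0$. Together with concavity, this makes $(\cF_1-f_1(h_-))/w$ non-increasing. So $f_1$ is admissible for both kinds of profiles.

Now let $\mu<\frac25$. By Lemma \ref{mu}(iii), the profile is regular and $w_-^{1-p}>\frac3{16}$. By Lemma \ref{mu}(ii), either $\xi<4$ throughout, or $b>\mu w_-^{1-p}\ge\frac3{160}$. Since $p=1-2\gamma$ and $\sigma=1-\gamma$,
\[
T_2\ge3+4\gamma+(1+3\gamma)\,b\,\xi^2-2\int_1^\xi\tau^{\gamma-1}\dd\tau.
\]
The right-hand side is concave in $\gamma$. At $\gamma=0$ and $\gamma=\frac15$ it equals
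\[
3+b\xi^2-\log\xi^2\qquad\text{and}\qquad\tfrac{19}5+\tfrac85b\xi^2-10(\xi^{1/5}-1).
\]
Both are positive for $\xi<4$. For $b\ge\frac3{160}$ both are positive by \eqref{tangent}, because $\frac3{160}>\mathrm e^{-4}$ and $\frac3{100}>(\frac23)^9$. Thus $f_2$ is admissible.

\emph{Case 5: $\alpha\ge\frac53$.} Here $p\le\frac35$ and $\frac15\le\gamma<\frac12$, and $\frac{2+\sigma^2}p=\frac{9+2p+p^2}{4p}\ge\frac{22}5$. So
\[
T_2|_{b=0}\ge\tfrac{22}5+\gamma\xi-2\int_1^\xi\tau^{\gamma-1}\dd\tau.
\]
Again the right-hand side is concave in $\gamma$. At $\gamma=\frac12$ it equals $\frac25+\frac12(\sqrt\xi-4)^2>0$. At $\gamma=\frac15$ its minimum over $\xi$ is $\frac{72}5-8\cdot10^{1/4}>0$. Hence $H$ is concave on $(0,\infty)$. For a regular profile $b>0$, so $\cF_2$ is concave by \eqref{F2}. For a flat profile $b\le0$ and $H(0)=0$, so $(\cF_2-1)/w$ is non-increasing. Thus $f_2$ is admissible.
\end{proof}

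\subsection{Asymptotics and range of $\Theta$}\label{sec:range}
For $\alpha\notin[0,1]$ put
\[
\Gamma_\infty(y)\coloneqq\begin{cases}y^{1-1/\alpha},&\alpha>1,\\1-(1-y)^{1-1/\alpha},&\alpha<0,\end{cases}\qquad P_\infty\coloneqq y(1-y)+\beta(\Gamma_\infty-y).
\]
We define $q_\alpha\coloneqq\Theta[\Gamma_\infty]/\pi$. Explicitly,
\begin{equation}\label{qalpha}
q_\alpha=\frac1\pi\int_0^1\frac{\mathrm dy}{\sqrt{P_\infty}},\qquad\text{where $\beta\in(0,1)$ is the unique root of}\quad\int_0^1\frac{2y-1+\beta}{\sqrt{P_\infty}}\dd\Gamma_\infty(y)=0.
\end{equation}
By \eqref{bounds}, $\frac12<q_\alpha<1$. For $0\le\alpha\le1$ we put $q_\alpha\coloneqq\frac12$.

If $\alpha=-1$, then $P_\infty=(1+\beta)y(1-y)$ and $\beta=\frac12$, so $q_{-1}=\sqrt{2/3}$. If $\alpha>1$, then $P_\infty<y^{1-1/\alpha}-y^2$, and integration gives $q_\alpha>\frac\alpha{1+\alpha}$.

\begin{prop}[range of the semi-period]\label{range}
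The map $r\mapsto\Theta[\Gamma_r]$ is a decreasing bijection from $(1,\infty)$ onto $(\pi q_\alpha,\pi)$. For $\alpha>1$, the map $j\mapsto\Theta[\Gamma^j]$ is a decreasing bijection from $[0,1)$ onto $(\frac\pi2,\pi q_\alpha]$.
\end{prop}

\begin{proof}
By Theorem \ref{mono}, it suffices to compute the limits at the ends. We may pass to the limit in $\Theta=\int P^{-1/2}\dd y$, because $P\ge y(1-y)$. For fixed $\beta$ we may pass to the limit in $M$, by \eqref{dom}.

As $r\searrow1$ we have $\Gamma_r(y)\to y$, so $\Theta\to\pi$.

If $\alpha\notin[0,1]$, then $\Gamma_r\to\Gamma_\infty$ as $r\to\infty$. If $\alpha>1$, then also $\Gamma^j\to\Gamma^0=\Gamma_\infty$ as $j\searrow0$. In both cases $M(\Gamma,\beta)\to M(\Gamma_\infty,\beta)$ for each $\beta$. By Lemma \ref{beta} it follows that $\beta[\Gamma]\to\beta[\Gamma_\infty]$, and so $\Theta\to\pi q_\alpha$.

If $0\le\alpha\le1$ and $r\to\infty$, then $Z\to\infty$, and $G$ is bounded or logarithmic. So $\Gamma_r\to1$ on $(0,1]$. Likewise $\Gamma^j\to1$ as $j\nearrow1$. In both cases $Y\to0$ on $[0,1)$, so $M(\Gamma,\beta)\to\beta-1$ and $\beta[\Gamma]\to1$. Thus $\Theta\to\int_0^1(1-y^2)^{-1/2}\dd y=\frac\pi2$.
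\end{proof}

\subsection{Closing profiles}\label{sec:closing}
Let $h$ be a profile with $\Theta=\pi m/n$, where $m,n$ are coprime. We extend it to an even, $2\Theta$-periodic function. If the profile is regular, the extension is the support function of an $(m,n)$-symmetric convex curve that satisfies \eqref{ode}.

If the profile is flat, then $h''+h=\rho\dd\theta+2a\sum_{i\in\bbZ}\delta_{2i\Theta}$. This describes a closed curve with $n$ straight sides of length $2a$. Its curvature $w^{1/\alpha}/\nu$ is continuous, so it is of class $\mathrm C^2$. The equation $\Phi(\nu\kappa)=h$ holds on the sides as well, and the area is zero, so the curve is a shrinker. In both cases we call the curve $x_{\alpha,m/n}$.

The next lemma gives uniqueness in the form needed for both main results.

\begin{lemma}[weak solutions]\label{weak}
Let $\alpha>0$, $\nu>0$ and $\frac\pi2<\Theta<\pi$. Let $h$ be Lipschitz and $2\Theta$-periodic, with $w\ge0$ and $\int_0^{2\Theta}(h^2-h'^2)\dd\theta=0$. Assume that $h''+h$ is a non-negative measure that equals $\nu g(h)\dd\theta$ on $\{w>0\}$. Then $h$ is a shift of the extension of the unique profile of semi-period $\Theta$.
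\end{lemma}

\begin{proof}
Suppose that $w>0$ everywhere. Then $h$ is a non-constant periodic solution of an autonomous conservative equation, and it is even about each critical point. Between a minimum and the next maximum it is a regular profile, of semi-period $\Theta/N$ for some $N\in\bbN$. By \eqref{bounds}, $N=1$.

Now suppose that $w$ has a zero. It cannot vanish on an interval, since there $h''+h=-1/\alpha<0$. Let $(0,l)$ be a component of $\{w>0\}$, after a shift. As $w$ is Lipschitz and $w^{-1/\alpha}$ is integrable on $(0,l)$, we have $\alpha>1$. Integrating $w''+w>0$ against $\sin(\pi\theta/l)$ shows that $l>\pi$. So there is only one component per period, and $l=2\Theta$. On it, $h$ is even about each critical point, so the midpoint is the only one. Hence $h|_{[0,\Theta]}$ is a flat profile.

By Propositions \ref{param} and \ref{range}, there is exactly one profile of semi-period $\Theta$.
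\end{proof}

\begin{proof}[Proof of Main Result \ref{mainA}]
By Theorem \ref{char}, a non-circular convex self-similar curve is a shrinker of zero area, and its normalized support function is a non-constant periodic solution of \eqref{ode}. As in the preceding proof, this function is a shift of the extension of a regular profile. Closedness means that $\Theta/\pi$ is rational. Part (i) now follows from Propositions \ref{param} and \ref{range}.

In (ii), existence and the description of the sides follow from the same propositions, since $a=0$ exactly when $j=0$. For uniqueness, consider a shrinker as in (ii). The computation in Theorem \ref{char} gives $\Phi(\nu\kappa)=h$ and $\vol=0$ after a translation and a scaling. Then $h$ is a function of the curvature, so it is $2\pi m/n$-periodic in $\theta$. The measure $h''+h$ is the push-forward of arc length under the normal angle. Hence Lemma \ref{weak} applies.
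\end{proof}

\subsection{Symmetric convex curves under the flow}\label{sec:flow}
Let $\alpha>0$ and $\Theta=\pi m/n\in(\frac\pi2,\pi)$. After a linear change of time, \eqref{APF} reads
\[
\dot h=-(v-\lambda),\qquad v\coloneqq\kappa^\alpha,\qquad\lambda\coloneqq\frac1{\len}\int v\dd s.
\]
We use the following known facts.

\begin{theo}[existence and gradient estimate; {\cite[Sections 2 and 3]{STW20}}]\label{stw}
Every convex curve has a unique maximal smooth convex evolution, defined on $[0,T)$. Its area is constant and its length is non-increasing. If $T<\infty$, then $\kappa$ is unbounded. With $V(t)$ the maximum of $v$ over all times up to $t$,
\begin{equation}\label{grad}
(v^2+v'^2)(\cdot,t)\le\max\Bigl\{V(t)^2,\ \max\,(v^2+v'^2)(\cdot,0)\Bigr\}.
\end{equation}
\end{theo}

By uniqueness, $h(\cdot,t)$ remains $2\Theta$-periodic. Let $\mean\cdot$ be the mean over a period and let $R\coloneqq\mean\rho=\len/(2\pi m)$. We rescale by
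\[
\tilde h\coloneqq\frac hR,\qquad\tilde\rho\coloneqq\frac\rho R,\qquad\tilde v\coloneqq R^\alpha v,\qquad\tilde\lambda\coloneqq R^\alpha\lambda=\mean{\tilde\rho^{1-\alpha}},\qquad\mathrm d\tau\coloneqq R^{-1-\alpha}\dd t.
\]
With $\tilde u\coloneqq\tilde v-\tilde\lambda$ and $\delta\coloneqq\mean{\tilde u}$, we have $\mean{\tilde h}=\mean{\tilde\rho}=1$ and
\begin{equation}\label{resc}
\partial_\tau\log R=-\delta,\qquad\partial_\tau\tilde h=-\zeta,\qquad\zeta\coloneqq\tilde u-\delta\tilde h.
\end{equation}
Put $Q(f_1,f_2)\coloneqq\mean{f_1f_2-f_1'f_2'}$ and $Q(f)\coloneqq Q(f,f)$. Then $Q(\tilde h)=\vol/(\pi mR^2)$.

The function $\tilde h$ is the periodic convolution of $\tilde\rho$ with the Green's function $\cos(\Theta-|\theta|)/(2\sin\Theta)$, $|\theta|\le\Theta$. Hence $\tilde h'$ is uniformly bounded and has uniformly bounded variation, and the family $\tilde h(\cdot,\tau)$ is precompact in $\mathrm C^0\cap\mathrm H^1$. Below, $c$ and $C$ are positive constants that do not depend on time.

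\begin{lemma}[non-positive area]\label{finite}
If $\vol\le0$, then $\delta\ge c$ and $T<\infty$.
\end{lemma}

\begin{proof}
Since $\mean{\tilde h\tilde\rho}\le0$, we have $\tilde h\le0$ at some point. The Green's function then gives $\mean{|\tilde\rho-1|}\ge\sin\Theta/\Theta$. Therefore
\[
\delta=\mean{(\tilde\rho^{-\alpha}-1)(1-\tilde\rho)}\ge\alpha\mean{(1-\tilde\rho)_+^2}\ge\tfrac\alpha4\mean{|1-\tilde\rho|}^2\ge c.
\]
As $\frac{\mathrm d}{\mathrm dt}R^{1+\alpha}=-(1+\alpha)\delta$, it follows that $T<\infty$.
\end{proof}

Define the \emph{entropy} $\cE\coloneqq\frac1{1-\alpha}\log\mean{\tilde\rho^{1-\alpha}}$ for $\alpha\ne1$, and $\cE\coloneqq\mean{\log\tilde\rho}$ for $\alpha=1$. The power mean inequality gives $\cE\le0$, and $\tilde\lambda=\exp((1-\alpha)\cE)$.

\begin{lemma}[monotonicity of the entropy]\label{entropy}
We have
\[
\tilde\lambda\,\partial_\tau\cE\ge\Bigl(\frac{\pi^2}{\Theta^2}-1\Bigr)\mean{\zeta^2}+\delta^2Q(\tilde h).
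\]
In particular, if $\vol\ge0$, then $\cE$ is non-decreasing and $c\le\tilde\lambda\le C$.
\end{lemma}

\begin{proof}
We have $\mean{\partial_\tau\tilde\rho}=0$ and $Q(\tilde u,\tilde h)=\mean{\tilde u\tilde\rho}=0$. Hence
\[
\tilde\lambda\,\partial_\tau\cE=\mean{\tilde u\,\partial_\tau\tilde\rho}=-Q(\tilde u,\zeta)=-Q(\tilde u)=-Q(\zeta)+\delta^2Q(\tilde h).
\]
Since $\mean\zeta=0$, Wirtinger's inequality finishes the proof.
\end{proof}

\begin{prop}[scale-invariant curvature bound]\label{curv}
If $\vol\ge0$, then $\tilde v+|\tilde v'|\le C$.
\end{prop}

\begin{proof}
By \eqref{grad} it suffices to bound $R^\alpha V$. Suppose that it is unbounded. As $R$ is non-increasing, there are then times $t_i$ with $\max v(\cdot,t_i)=V(t_i)$ and $R(t_i)^\alpha V(t_i)\to\infty$. In particular $V(t_i)\to\infty$. For each $i$, rotate so that the maximum is attained at $\theta=0$.

For large $i$, \eqref{grad} shows that $\arccos(v/V)$ is $1$-Lipschitz in $\theta$ at time $t_i$. So $v\ge V\cos\theta$ for $|\theta|\le\frac\pi2$, and $\tilde\rho\to0$ locally uniformly on $(-\frac\pi2,\frac\pi2)$. Along a subsequence, $\tilde h\to h_\infty$ in $\mathrm C^0\cap\mathrm H^1$, and $Q(h_\infty)\ge0$.

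On $(-\frac\pi2,\frac\pi2)$ we have $h_\infty''+h_\infty=0$. So this interval contributes nothing to $Q(h_\infty)$, and $h_\infty(-\frac\pi2)=-h_\infty(\frac\pi2)$. Hence $h_\infty$ takes opposite values at the two ends of $I=[\frac\pi2,2\Theta-\frac\pi2]$. Wirtinger's inequality for antiperiodic functions gives
\[
\int_Ih_\infty'^2\dd\theta\ge\frac{\pi^2}{|I|^2}\int_Ih_\infty^2\dd\theta.
\]
As $|I|<\pi$ and $Q(h_\infty)\ge0$, we conclude that $h_\infty=0$ on $I$.

The measures $\tilde\rho\dd\theta$ therefore concentrate at the two ends of $I$. By H\"older's inequality, $\mean{\tilde\rho^\epsilon}\to0$ for $\epsilon=\max\{1-\alpha,\frac12\}$. But then $\cE\le\epsilon^{-1}\log\mean{\tilde\rho^\epsilon}\to-\infty$, which contradicts Lemma \ref{entropy}.
\end{proof}

\begin{proof}[Proof of Main Result \ref{mainB}]
If $\vol\ne0$, then $R\ge c$, because $Q(\tilde h)$ is bounded. Together with Lemma \ref{finite} and Theorem \ref{stw}, this proves (iii).

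If $\vol>0$, then $\kappa$ is bounded by Proposition \ref{curv}, so $T=\infty$. If $\vol=0$, then $T<\infty$ and $\kappa$ is unbounded, so $R\to0$ by Proposition \ref{curv}. In this case $c\le\delta\le C$, so $R^{1+\alpha}$ is comparable to $T-t$. Since $1\le R\max\kappa\le C$, the rates in (ii) follow. In both cases $\tau$ ranges over $[0,\infty)$, and Lemma \ref{entropy} gives
\begin{equation}\label{dissip}
\int_0^\infty\bigl(\mean{\zeta^2}+\delta^2Q(\tilde h)\bigr)\dd\tau<\infty.
\end{equation}

\emph{Limit points.} Let $\tau_i\to\infty$. Choose $\hat\tau_i\in[\tau_i,\tau_i+1]$ such that the integrand in \eqref{dissip} tends to zero along $\hat\tau_i$. By \eqref{resc} and \eqref{dissip}, $\tilde h(\tau_i)-\tilde h(\hat\tau_i)\to0$ in $\mathrm L^2$. Along a subsequence of the $\hat\tau_i$,
\[
\tilde h\to h_\infty\ \text{ in }\mathrm C^0\cap\mathrm H^1,\qquad\tilde v\to v_\infty\ \text{ in }\mathrm C^0,\qquad\tilde\lambda\to\lambda_\infty>0,\qquad\delta\to\delta_\infty.
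\]
The limits satisfy $v_\infty=\lambda_\infty+\delta_\infty h_\infty$, and the non-negative measure $h_\infty''+h_\infty$ equals $v_\infty^{-1/\alpha}\dd\theta$ on $\{v_\infty>0\}$.

If $\vol>0$, then $Q(\tilde h)\ge c$, so $\delta_\infty=0$ and $h_\infty\equiv1$. Thus $\tilde h\to1$ uniformly as $\tau\to\infty$.

If $\vol=0$, then $\delta_\infty>0$ by Lemma \ref{finite}, and $\delta_\infty h_\infty/(\alpha\lambda_\infty)$ satisfies the hypotheses of Lemma \ref{weak}. So every limit point of $\tilde h$ is a shift of $h_*$, the support function of $x_{\alpha,m/n}$ scaled to have mean $1$.

\emph{Uniqueness of the limit for $\vol=0$.} Suppose that two different shifts of $h_*$ occur as limit points. The function $h_*$ has positive derivative on $(0,\Theta)$ and negative derivative on $(-\Theta,0)$. So there is an angle $\theta_0$ at which the two shifts have derivatives of opposite signs. Since $\tilde h''\ge-C$, uniform convergence implies convergence of $\tilde h'(\theta_0)$. Hence $h'(\theta_0,t)$ changes sign infinitely often as $t\nearrow T$.

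Consider $d(\theta,t)\coloneqq h(\theta_0+\theta,t)-h(\theta_0-\theta,t)$. The non-local term cancels in its evolution, so $\dot d=A\,(d''+d)$ with a smooth coefficient $A>0$. By \cite{Ang88}, a non-trivial periodic solution of such an equation has finitely many zeros per period at each positive time. Their number does not increase, and it drops whenever there is a multiple zero. But $d$ has a multiple zero at $\theta=0$ each time $h'(\theta_0,t)$ vanishes. This is a contradiction, so $\tilde h$ converges uniformly.

\emph{Smooth convergence.} Assume that $\vol>0$, or that $\vol=0$ and $\frac mn>q_\alpha$. Then the limit $h_\infty$ is smooth. By Fatou's lemma, every uniform limit point $v_*$ of $\tilde v$ satisfies $v_*^{-1/\alpha}\le h_\infty''+h_\infty\le C$. By Proposition \ref{curv} and compactness, $\tilde v\ge c$ for all $\tau$. The equation
\[
\partial_\tau\tilde v=\alpha\tilde v^{1+1/\alpha}(\tilde v''+\tilde v-\tilde\lambda)-\alpha\delta\tilde v
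\]
is therefore uniformly parabolic with bounded coefficients. The Krylov--Safonov estimate bounds $\tilde v$ in a parabolic H\"older norm, and hence also bounds $\tilde\lambda$ and $\delta$ in a H\"older norm. Schauder estimates then bound all derivatives of $\tilde v$, and interpolation gives smooth convergence of $\tilde h$. In case (i), $R$ decreases to a positive limit, so $X$ itself converges.
\end{proof}

\end{document}
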